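# The high temperature expansion of supersymmetric matrix quantum mechanics to all orders and its first logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the form of the high temperature expansion of SU($N$) matrix quantum mechanics to all orders at fixed $N$. We treat the bosonic models with $d\ge3$ matrices, and the models with 4, 8 and 16 supercharges ($d=3,5,9$) with an infrared cutoff. Apart from two small cases, we prove that the power series in $T^{-3/2}$ obtained from the bosonic IKKT model is correct at every order below $\kappa=(d-1)(N-1)-(d+1)/2$ and fails at order $\kappa$. For odd $d$ a term $T^{-3\kappa/2}\log T$ appears there. We calculate its coefficient in terms of a ratio of bosonic IKKT partition functions and show that it is non-zero. In the supersymmetric models the expansion is independent of the cutoff up to and including this logarithm, and the next coefficient grows like the volume of the flat direction. For the SU(2) model with 16 supercharges we obtain all the terms up to the logarithm in closed form.

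## 1 Introduction

The reduction of super Yang-Mills theory to one dimension describes D0-branes. It has been proposed as a formulation of M theory [1], and at finite temperature it is dual to a black hole [2]. The duality has been tested by Monte Carlo simulation [3,4]. Analytic control is available at high temperature, where only the bosonic Matsubara zero modes are strongly coupled.

Kawahara, Nishimura and Takeuchi [5] integrated out the other modes perturbatively. They obtained the first two terms of a formal series in $T^{-3/2}$, whose coefficients are Green's functions of the bosonic IKKT model. The calculation was later extended to the flavoured model at the same order [6], and the method has recently been used to extract the leading effect of the Pfaffian phase [7].

It was anticipated in ref. [5] that the series cannot be continued indefinitely at finite $N$. The reason is that high moments of the bosonic IKKT model diverge, as found by Krauth and Staudacher [8] and proved by Austing and Wheater [9]. Ref. [5] left open what this divergence means. It resembles the infrared instability of the supersymmetric models, which have a continuous spectrum [10] and a divergent partition function [11]. However, it occurs equally in the bosonic models, whose spectrum is discrete [12]. In the $x^2y^2$ toy model, flat directions are known to produce a logarithm, and they have been treated by an adiabatic approximation [12,13].

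In this paper we find what replaces the divergent terms in the matrix models. We prove that the partition function has an asymptotic expansion to all orders in powers and logarithms of $T$, with exponents labelled by the partitions of $N$. The series of ref. [5] is valid below the order $\kappa$, which is $2N-4$, $4N-7$ and $8N-13$ for $d=3,5,9$. Our main result is the term at order $\kappa$, which comes from one eigenvalue separating from the others. The divergence of the series and the infrared instability turn out to arise from the two ends of the same integral.

Section 2 defines the models. In sections 3 and 4 we integrate over the non-zero modes and the zero modes. In section 5 we calculate the first singular term and state the result as a theorem. Section 6 gives explicit low-order coefficients, and section 7 contains a summary. An estimate used in section 3 is proved in Appendix A, and the SU(2) integrals are evaluated in Appendix B.

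## 2 The models

The action is
$$S=\frac1{g^2}\int_0^\beta dt\,\mathrm{tr}\Big\{\tfrac12(D_tX_i)^2-\tfrac14[X_i,X_j]^2+\tfrac12\psi D_t\psi-\tfrac12\psi\gamma_i[X_i,\psi]\Big\},\tag{2.1}$$
where $\beta=1/T$, $i=1,\dots,d$ and $D_t=\partial_t-i[A,\cdot\,]$. The fermions are antiperiodic and have $p$ components. The supersymmetric models have $d=3,5,9$ and $p=2(d-1)$. The bosonic models have $p=0$ and any $d\ge3$. We set $D=d+1$.

We drop the free U(1) part, so all fields lie in the space $\mathfrak g$ of traceless Hermitian matrices, of dimension $n=N^2-1$. Lebesgue measures refer to the norm $|X|^2=\mathrm{tr}X^2$. We write $X\times Y=-i[X,Y]$. A bold letter denotes the adjoint action, $\mathbf X=[X,\cdot\,]$, and Tr is the trace over such operators.

We take the static gauge and rescale $t=\beta s$, $X_i=Y_i/\beta$, $A=\alpha/\beta$. The bosonic action then has the prefactor $h^{-2}$, where
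$$h=g\beta^{3/2}\tag{2.2}$$
is the expansion parameter.

The partition function $Z$ is defined by the Feynman-Kac formula. The holonomy $U=e^{i\alpha}$ is integrated over PU($N$) with the normalized Haar measure. The kinetic term gives the Wiener measure on paths that close up to $U$. The fermions give a factor $2^{pn/2}W(\alpha,Y)$, where $W$ is the normalized trace over their finite-dimensional Fock space of a path-ordered exponential with generator linear in $(\alpha,Y)$. The phase of $W$ is kept.

The observables are $E=-\partial_\beta\log Z$, the extent $R^2=\frac1{N\beta}\int dt\,\mathrm{tr}X_i^2$, and $|P|^2$ with $P=\frac1N\mathrm{tr}\,U$.

The supersymmetric models need an infrared cutoff. As in simulations [4], we restrict $R^2$. We insert
$$\Theta=\theta\Big(L^{-2}\int_0^1ds\sum_i|Y_i|^2\Big),\tag{2.3}$$
where $\theta\ge0$ is smooth, equals 1 on $[0,1]$ and vanishes on $[2,\infty)$. The number $L$ is held fixed as $T$ varies. In the bosonic models we set $\Theta=1$, so that $Z$ is the trace of $e^{-\beta H}$ over singlet states.

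The dimensionally reduced (DR) model, or bosonic IKKT model, is
$$\mathcal Z_N=\int_{\mathfrak g^D}dA\,e^{-|F(A)|^2/2},\qquad F_{\mu\nu}=A_\mu\times A_\nu,\qquad |F|^2=\sum_{\mu<\nu}|F_{\mu\nu}|^2,\tag{2.4}$$
with $\mathcal Z_1=1$.

To a partition $\sigma=(N_1,\dots,N_l)$ of $N$ we assign the exponent
$$\kappa(\sigma)=(d-1)\sum_{a<b}N_aN_b-\frac D2(l-1),\tag{2.5}$$
and we put
$$m=(d-1)(N-1),\qquad \kappa=\kappa(N-1,1)=m-\frac D2 .$$
Merging two blocks lowers $\kappa(\sigma)$ by $(d-1)N_aN_b-D/2$. This is non-negative, and it vanishes only for $d=3$ and $N_a=N_b=1$. Hence, for $(d,N)\neq(3,2),(3,3)$,
$$0<\kappa<\kappa(\sigma)\quad\text{for all }\sigma\ne(N),\,(N-1,1).\tag{2.6}$$
These two cases are excluded from section 5 onwards.

## 3 Integration over the non-zero modes

We first rewrite $Z$ exactly as an integral over the zero modes.

The map $\alpha\mapsto e^{i\alpha}\in\mathrm{PU}(N)$ is a local diffeomorphism on $\|\boldsymbol\alpha\|<2\pi$, with Jacobian
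$$J(\alpha)=\det\frac{\sin(\boldsymbol\alpha/2)}{\boldsymbol\alpha/2}.$$
Every $U$ has a preimage with $\|\boldsymbol\alpha\|\le2\pi(1-1/N)$, obtained by cutting the unit circle in the largest gap between its eigenvalues. Take a smooth invariant function, non-negative and compactly supported in $\|\boldsymbol\alpha\|<2\pi$, that is positive on this set. Dividing it by its sum over preimages gives a function $\chi$ whose sum over the preimages of any $U$ is one, and $\chi=1$ near $\alpha=0$. The Haar measure becomes $\chi J\,d\alpha/v_N$, where $v_N$ is the volume of PU($N$).

Next write $Y_i(s)=y_i+hb_i(s)$ with $\int_0^1b_i\,ds=0$. The Wiener measure factorizes as
$$(2\pi h^2)^{-dn/2}J(\alpha)^{-d}\,e^{-\sum_i|y_i\times\alpha|^2/2h^2}\,dy\otimes\mathbb P_\alpha(db).\tag{3.1}$$
Here $\mathbb P_\alpha$ is the Gaussian probability measure with covariance $(\omega-\boldsymbol\alpha)^{-2}$ at frequency $\omega\in2\pi\mathbb Z\setminus\{0\}$. To check (3.1), diagonalize $\alpha$. For a diagonal entry it is the usual decomposition of a Brownian loop into its centroid and the rest. For an off-diagonal entry on which $\boldsymbol\alpha=a\neq0$, both sides are Gaussian with the same covariance and the same total mass $1/(4\sin^2\frac a2)$.

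Set $y_D=\alpha$. We treat the commutators $F_{\mu\nu}(y)/h$ as independent variables $f_{\mu\nu}$, and define
$$\Phi(f,y,h)=\chi(\alpha)J(\alpha)^{1-d}\,\mathbb E_\alpha\big[e^{-\mathcal U/2}\,W\,\Theta\big],\tag{3.2}$$
$$\mathcal U=\sum_i|f_{iD}|^2+\sum_{i<j}\int_0^1ds\,\big|f_{ij}+(\mathcal L_yb)_{ij}+h\,b_i\times b_j\big|^2,$$
where $(\mathcal L_yb)_{ij}=y_i\times b_j+b_i\times y_j$. Substituting $y=\sqrt h\,A$, we obtain
$$Z=\frac{2^{pn/2}}{v_N(2\pi)^{dn/2}}\,h^{-(d-1)n/2}\,I[\Phi](h),\qquad I[\Phi](h)=\int dA\,\Phi\big(F(A),\sqrt hA,h\big).\tag{3.3}$$
We denote by $Z_0$ the expression (3.3) with $I[\Phi]$ replaced by $\mathcal Z_N$.

In Appendix A we show that $\Phi$ is a Schwartz function of $(f,y,h)$, once it is cut off smoothly for $|h|>1$. The same holds with $\beta^2R^2$ or $|P|^2$ inserted. Since $b$ has zero mean,
$$\Phi(f,y,0)=e^{-|f|^2/2}\varphi(y),\qquad \varphi=\chi J^{1-d}\,W\,\Theta\;\mathbb E_\alpha e^{-\|\mathcal L_yb\|_2^2/2}.\tag{3.4}$$

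Let $\Phi_k(f,A)$ be the coefficient of $h^k$ in the Taylor expansion of $\Phi(f,\sqrt hA,h)$. It is $e^{-|f|^2/2}$ times a polynomial of degree at most $2k$ in $A$, and it does not depend on $\chi$ or $\Theta$. It is what perturbation theory in the non-zero modes gives at order $k$. The prescription of ref. [5] therefore produces the series $Z/Z_0=\sum_kc_kh^k$ with
$$c_k=\frac1{\mathcal Z_N}\int dA\,\Phi_k(F(A),A).\tag{3.5}$$

## 4 Integration over the zero modes

We now expand $I[\Phi]$ for an arbitrary Schwartz function. We use induction over block-diagonal subalgebras, as in the convergence proof of ref. [9]. Step 2 below is a version of the singular asymptotics lemma of Brüning and Seeley [14].

Let $\mathfrak s$ be a direct sum of algebras of traceless Hermitian matrices, and define $I_{\mathfrak s}$ as in (3.3). A *splitting* $\sigma$ is a subdivision of the blocks of $\mathfrak s$ into smaller diagonal blocks. It defines a subalgebra $\mathfrak l=\mathfrak z\oplus\mathfrak s'$, where $\mathfrak z$ is the centre of $\mathfrak l$. Put
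$$\kappa(\sigma)=\tfrac12\big[(d-1)\dim\mathfrak l^\perp-D\dim\mathfrak z\big].$$
For $\mathfrak s=\mathfrak g$ this is (2.5), and $\dim\mathfrak z=l-1$. Both $\kappa(\sigma)$ and $\dim\mathfrak z$ add under successive splittings.

**Proposition.** *As $h\to0$, $I_{\mathfrak s}[\Phi]$ has an asymptotic expansion in the terms*
$$h^{\kappa(\sigma)+k}(\log h)^\ell,\qquad k=0,1,2,\dots,\qquad 0\le\ell\le\dim\mathfrak z,\tag{4.1}$$
*where $\sigma$ runs over all splittings, including the trivial one. The coefficients are continuous linear functionals of $\Phi$. If the terms with exponent at most $K\in\frac12\mathbb Z$ are kept, the error for $0<h\le1$ is bounded by $h^{K+1/4}$ times a Schwartz seminorm of $\Phi$.*

*Proof.* For $\mathfrak s=0$ this is Taylor's theorem. Assume it for all algebras of dimension less than $\dim\mathfrak s$.

*Step 1.* Suppose that $y$ is restricted by the support of $\Phi$ to a fixed compact set not containing 0. By a partition of unity, we may assume that one component $y_\mu$ is close to a fixed non-zero matrix. Let $\mathfrak l$ be the centralizer of that matrix and $\sigma$ its splitting. By the inverse function theorem, applied to $y_\mu$, we can use the coordinates
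$$y_\nu=e^{i\xi}(z_\nu+u_\nu+hv_\nu)e^{-i\xi},\qquad z_\nu\in\mathfrak z,\quad u_\nu\in\mathfrak s',\quad \xi,v_\nu\in\mathfrak l^\perp,\quad v_\mu=0,\tag{4.2}$$
with $\xi$ small. The Jacobian is $h^{d\dim\mathfrak l^\perp}\Delta(\xi,z_\mu+u_\mu)$ with $\Delta$ smooth. Moreover $F(y)/h=e^{i\xi}\tilde fe^{-i\xi}$, where
$$\tilde f_{\nu\nu'}=f_{\nu\nu'}+(z_\nu+u_\nu)\times v_{\nu'}+v_\nu\times(z_{\nu'}+u_{\nu'})+h\,v_\nu\times v_{\nu'}$$
and $f=F(u)/h$. Counting the powers of $h$ gives the exact relation
$$I_{\mathfrak s}[\Phi]=h^{\kappa(\sigma)}I_{\mathfrak s'}[\Psi],\qquad \Psi(f,u,h)=\int d\xi\,dz\,dv\,\Delta\,\Phi(e^{i\xi}\tilde fe^{-i\xi},y,h).\tag{4.3}$$

The $\mathfrak l^\perp$ component of $\tilde f_{\mu\nu}$ is $(z_\mu+u_\mu)\times v_\nu$, and this map of $v_\nu$ is invertible. On the support, $z$, $u$ and $hv$ are bounded. It follows that $|v|+|f|\le\mathrm{const}\cdot|\tilde f|$. Derivatives produce only polynomial factors, so $\Psi$ is a Schwartz function that depends continuously on $\Phi$.

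By the induction hypothesis, $I_{\mathfrak s}[\Phi]$ has an expansion (4.1) containing only non-trivial splittings, and with $\ell\le\dim\mathfrak z-1$.

*Step 2.* Let $\eta_0$ be a smooth non-increasing function of $|A|$, equal to 1 for $|A|\le1$ and to 0 for $|A|\ge2$. With $\eta=-A\cdot\partial\eta_0$ we have
$$1-\eta_0(A)=\int_{\sqrt h}^\infty\eta(\sqrt hA/\rho)\,\frac{d\rho}\rho .$$
For general $\Phi$ this gives
$$I[\Phi](h)=\int dA\,\eta_0(A)\,\Phi(F(A),\sqrt hA,h)+\int_{\sqrt h}^\infty G\Big(\rho,\frac h{\rho^2}\Big)\frac{d\rho}\rho,\tag{4.4}$$
$$G(\rho,\tau)=I[\Phi^\rho](\tau),\qquad \Phi^\rho(f,y,\tau)=\eta(y)\,\Phi(f,\rho y,\rho^2\tau).$$
The first term in (4.4) is smooth in $\sqrt h$, and it is even by $A\to-A$. It therefore has an expansion in integer powers of $h$.

In the second term $\tau\le1$, so $\Phi^\rho$ may be cut off at large $|\tau|$. It is then a Schwartz function of $(\rho,f,y,\tau)$, supported in $1\le|y|\le2$. By Step 1, for any integer $K\ge0$,
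$$G(\rho,\tau)=\sum_{\delta\le K}\sum_\ell G_{\delta\ell}(\rho)\,\tau^\delta(\log\tau)^\ell+\mathcal R(\rho,\tau).\tag{4.5}$$
The $G_{\delta\ell}$ are even Schwartz functions. The remainder is even in $\rho$, and it and each of its $\rho$-derivatives are $O(\tau^{K+1/4})$ uniformly in $\rho$.

Write $\mathcal R=\sum_{k\le K}\mathcal R_k(\tau)\rho^{2k}+\tilde{\mathcal R}$, so that
$$\tilde{\mathcal R}=O\big(\tau^{K+1/4}\min(\rho^{2K+2},\rho^{2K})\big).$$
The contribution of $\mathcal R$ to (4.4) is then
$$\sum_{k\le K}\frac{h^k}2\int_0^1\mathcal R_k(\tau)\,\tau^{-k-1}d\tau+O(h^{K+1/4}).$$

For a term in the sum (4.5), the region $\rho\ge1$ gives $h^\delta$ times a polynomial in $\log h$ of degree at most $\ell$. For $\rho\le1$ we expand $G_{\delta\ell}$ through order $\rho^{2K}$. The Taylor remainder can be integrated from $\rho=0$ with an error $O(h^{K+1})$, and it gives a contribution of the same type. A monomial $\rho^{2k}$ gives
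$$\frac{h^k}2\int_h^1\tau^{\delta-k-1}(\log\tau)^\ell\,d\tau .$$
For $\delta\ne k$ this is a multiple of $h^k$ plus a contribution of the same type. For $\delta=k$ it is a multiple of $h^\delta(\log h)^{\ell+1}$.

Thus Step 2 adds integer powers of $h$ and raises the power of the logarithm by at most one. All the bounds are continuous in $\Phi$, which completes the induction. ∎

We can now identify the first coefficients. Let $\kappa_0$ be the smallest exponent of a non-trivial splitting, and suppose $\kappa_0>0$. For a Schwartz function $\psi\ge0$, Step 1 gives
$$\int dA\,\eta(\sqrt\tau A)\,\psi(F(A))=O(\tau^{\kappa_0-1/4}).$$
Hence $(1+|A|)^{2k+1/4}\psi(F(A))$ is integrable for every integer $0\le k<\kappa_0$. Every rapidly decreasing function is dominated by a Schwartz function. So the Taylor expansion of $\Phi(f,\sqrt hA,h)$ through order $h^k$ has an error at most $[\sqrt h(1+|A|)]^{2k+1/4}\psi(f)$ for some $\psi$. The half-integer orders are odd in $A$ and integrate to zero. Comparing with (4.1), we find
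$$I_{\mathfrak s}[\Phi]=\sum_{0\le k<\kappa_0}h^k\int dA\,\Phi_k(F(A),A)+O(h^{\kappa_0-1/4}),\tag{4.6}$$
where the integrals converge absolutely. In particular, under (2.6), $\mathcal Z_N$ and $\mathcal Z_{N-1}$ are finite and (3.5) is correct for $k<\kappa$.

## 5 Calculation of the first singular term

By (2.6), the leading term of (4.5) is $G_{\kappa0}(\rho)\tau^\kappa$. It comes only from the patches in Step 1 with $\sigma=(N-1,1)$. By (4.3) and (4.6), each such patch contributes $\int dA'\,\Psi(F(A'),0,0)$, where $A'$ consists of traceless matrices of size $N-1$.

At $u=0$ and $h=0$ we can write
$$z_\nu=x_\nu\Pi,\qquad \Pi=\mathrm{diag}(1,0,\dots,0)-\tfrac1N\mathbf 1,\qquad x\in\mathbb R^D .$$
Then $|\tilde f|^2=|F(A')|^2+\sum_{\nu<\nu'}|x_\nu v_{\nu'}-x_{\nu'}v_\nu|^2$. Using (3.4), the integration over $A'$ gives $\mathcal Z_{N-1}$.

For each of the $2(N-1)$ real directions in $\mathfrak l^\perp$, the quadratic form in $v$ is $|x|^2\delta_{\nu\nu'}-x_\nu x_{\nu'}$ with $\nu,\nu'\ne\mu$. Its determinant is $|x|^{2(d-1)}x_\mu^2$, so the integration over $v$ gives
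$$(2\pi)^{d(N-1)}\,|x|^{-2m}\,|x_\mu|^{-2(N-1)}.$$
The measure $\Delta\,d\xi$ is $|x_\mu|^{2(N-1)}$ times the volume element of the orbit of $\Pi$, whose total volume is $(2\pi)^{N-1}/(N-1)!$. Also $dz=(1-1/N)^{D/2}d^Dx$.

The dependence on $\mu$ cancels, so we can sum over the partition of unity. For $N=2$ the parametrization is two-to-one, because $-\Pi$ is conjugate to $\Pi$. We obtain
$$G_{\kappa0}(\rho)=B\mathcal Z_{N-1}\int\frac{d^Dx}{|x|^{2m}}\,\eta(x\Pi)\,\varphi(\rho x\Pi),\qquad B=\frac{(2\pi)^{D(N-1)}(1-1/N)^{D/2}}{(1+\delta_{N,2})\,(N-1)!}.\tag{5.1}$$
Its contribution to (4.4) is
$$h^\kappa B\mathcal Z_{N-1}\int\frac{d^Dx}{|x|^{2m}}\,\varphi(x\Pi)\,\big[1-\eta_0(x\Pi/\sqrt h)\big].\tag{5.2}$$
By Step 2, everything else in (4.4) contributes integer powers of $h$ and terms of order $h^{\kappa+1/4}$.

We next evaluate $\varphi(x\Pi)$, which is a one-loop determinant on commuting matrices of the kind studied in refs. [11,15]. Put $a=x_D$ and $r^2=\sum_ix_i^2$. The term $\|\mathcal L_yb\|^2_2$ gives the mass $r$ to $m$ complex components of $b$. Each of them contributes
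$$\prod_{\omega\ne0}\frac{(\omega-a)^2}{(\omega-a)^2+r^2}=\frac{|x|^2}{a^2}\,\frac{1-\cos a}{\cosh r-\cos a}.$$
Also $J^{1-d}=[a^2/(2-2\cos a)]^m$, and in the supersymmetric models $W=[(\cosh r+\cos a)/2]^m$. Therefore
$$\frac{\varphi(x\Pi)}{|x|^{2m}}=\chi(a\Pi)\,\Theta\,|\mathcal K(r+ia)|^2,\qquad
\mathcal K(w)=\begin{cases}\big(2\sinh\frac w2\big)^{-m}&\text{(bosonic)},\\[2pt] \big(\frac12\coth\frac w2\big)^m&\text{(supersymmetric)}.\end{cases}\tag{5.3}$$
For $0<a<2\pi$, the preimages of $e^{ia\Pi}$ are $a\Pi$ and $(a-2\pi)\Pi$. We may thus drop $\chi$ and integrate over $|a|<\pi$.

Near $x=0$, (5.3) is a series of homogeneous terms of even degree. Consider the meromorphic continuation of
$$\mathcal M(\epsilon)=\int_{|a|<\pi}d^Dx\;r^\epsilon\,\Theta\,|\mathcal K(r+ia)|^2 .$$
We subtract the non-integrable homogeneous terms on a small ball and integrate them in polar coordinates. For even $D$, the term of degree $-D$ shows that the integral in (5.2) contains $\frac12\log(1/h)\,\mathrm{Res}_{\epsilon=0}\mathcal M$. For odd $D$ there is no such term, and the constant term of that integral is $\mathcal M(0)$.

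To calculate $\mathcal M$, introduce the polynomial
$$Q(t)=\mathop{\mathrm{Res}}_{w=0}\,e^{tw}\mathcal K(w),\qquad Q(t)^2=\sum_jq_jt^j.\tag{5.4}$$
The residue theorem in the variable $e^{-w}$ gives $\mathcal K(w)=\sum_tQ(t)e^{-tw}$. In the bosonic case $t=\frac m2,\frac m2+1,\dots$. In the supersymmetric case $t=1,2,\dots$, and there is an additional constant $2^{-m}$. Parseval's formula in $a$ gives, in the bosonic case,
$$\mathcal M(\epsilon)=2\pi\,|S^{d-1}|\,\Gamma(d+\epsilon)\sum_t\frac{Q(t)^2}{(2t)^{d+\epsilon}}.\tag{5.5}$$
In the supersymmetric case the constant and the cutoff change (5.5) only by a function regular at $\epsilon=0$.

The sum $\sum_tQ(t)^2t^{-d-\epsilon}$ has residue $q_{d-1}$ at $\epsilon=0$. The duplication formula gives $2\pi|S^{d-1}|\Gamma(d)2^{-d}=2\pi^{D/2}\Gamma(D/2)$. The singular term of $Z/Z_0$ is therefore
$$C\,q_{d-1}\,h^\kappa\log\frac1h\quad(d\text{ odd}),\qquad 2C\,h^\kappa\sum_jq_j\,\zeta\big(d-j,\tfrac m2\big)\quad(d\text{ even}),\tag{5.6}$$
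where $\zeta$ is the Hurwitz zeta function and
$$C=\pi^{D/2}\,\Gamma\Big(\frac D2\Big)\,\frac{(2\pi)^{D(N-1)}(1-1/N)^{D/2}}{(1+\delta_{N,2})\,(N-1)!}\;\frac{\mathcal Z_{N-1}}{\mathcal Z_N}.\tag{5.7}$$

Let us show that (5.6) does not vanish. In the supersymmetric case, write $Q=Q_m$. The function $c=\frac12\coth\frac w2$ obeys $c'=\frac14-c^2$, which gives
$$Q_{k+1}=\frac tk\,Q_k+\frac14Q_{k-1},\qquad Q_0=0,\quad Q_1=1.\tag{5.8}$$
Since $m$ is even, $Q_m$ is odd and the coefficients of $t,t^3,\dots,t^{m-1}$ are all positive. Hence $q_{d-1}>0$.

In the bosonic case,
$$Q(t)=\frac1{(m-1)!}\prod_{k=1}^{m-1}\Big(t-\frac m2+k\Big).\tag{5.9}$$
For odd $d$, $Q^2$ is a positive multiple of $t^2\prod_{k=1}^{m/2-1}(k^2-t^2)^2$. Thus $q_{d-1}$ is non-zero and has the sign $(-1)^{(d-3)/2}$.

For even $d$, the zeros of $Q$ allow us to replace $m/2$ in (5.6) by $1$ or $\frac12$. Only even $j$ occur. The zeta value is a non-zero rational multiple of $\pi^{d-j}$ for $j<d$, and it is rational for $j\ge d$. Since $d\ge4$ and $q_0$, $q_2$ do not both vanish, the sum is non-zero by the transcendence of $\pi$.

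Finally we compare two cutoffs $\Theta$ and $\Theta'$. The difference of the two functions $\Phi$ has a vanishing Taylor series at $(y,h)=(0,0)$. The first term of (4.4) is then smaller than any power of $h$, and all the Taylor coefficients at $\rho=0$ in Step 2 vanish. So the leading difference is given by (5.2):
$$\frac{Z-Z'}{Z_0}=h^\kappa B\,\frac{\mathcal Z_{N-1}}{\mathcal Z_N}\int_{|a|<\pi}d^Dx\,(\Theta-\Theta')\,|\mathcal K|^2+O(h^{\kappa+1/4}).\tag{5.10}$$
Here $\Theta=\theta\big((1-\frac1N)r^2/L^2\big)$, and $\int da\,|\mathcal K|^2=2\pi\,4^{-m}+O(e^{-2r})$ at large $r$.

We have proved the following.

**Theorem.** *Fix $N\ge2$ and one of the models of section 2. As $h\to0$, $h^{(d-1)n/2}Z$ has an asymptotic expansion to all orders in the terms $h^{\kappa(\sigma)+k}(\log h)^\ell$. Here $\sigma$ is a partition of $N$, $k\ge0$ is an integer, and $\ell$ is less than the number of parts of $\sigma$. If $(d,N)\ne(3,2),(3,3)$, the following also hold.*

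*(i) For odd $d$,*
$$\frac Z{Z_0}=\sum_{k=0}^{\kappa-1}c_kh^k+C\,q_{d-1}\,h^\kappa\log\frac1h+\hat c\,h^\kappa+O\big(h^{\kappa+1}|\log h|^{N-1}\big).\tag{5.11}$$
*The $c_k$ are the convergent integrals (3.5), $\hat c$ is a constant, and $Cq_{d-1}\neq0$ is given by (5.4) and (5.7).*

*(ii) For the bosonic models with even $d$, the expansion agrees with $\sum c_kh^k$ for $k<\kappa$. The next term is the non-zero half-integer power in (5.6).*

*(iii) In the supersymmetric models, the $c_k$ and the logarithmic term in (5.11) do not depend on the cutoff, whereas for $L\to\infty$*
$$\hat c=\frac{2\pi B}{4^m}\,\frac{\mathcal Z_{N-1}}{\mathcal Z_N}\,\frac{L^d}{(1-1/N)^{d/2}}\int_{\mathbb R^d}\theta(|x|^2)\,d^dx+\mathrm{const}+o(1).$$

The expansion can be differentiated term by term, because $h\partial_hI[\Phi]=I[(\frac12y\cdot\partial_y+h\partial_h)\Phi]$ has an expansion of the same form. This gives the energy, $\beta E=-\frac32h\partial_h\log Z$.

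The other two observables multiply (5.3) by
$$\beta^2R^2=\frac{N-1}{N^2}\,r^2,\qquad 1-|P|^2=\frac{2(N-1)}{N^2}(1-\cos a).$$
In (5.5), the factor $r^2$ shifts $\epsilon$ by 2. The factor $\cos a$ replaces $Q(t)^2$ by $Q(t-\frac12)Q(t+\frac12)$ and shifts the range of $t$ by $\frac12$. Let $\tilde q_{d-1}$ be the coefficient of $t^{d-1}$ in this product. For odd $d$, each observable is then a power series below order $h^\kappa$, followed by $Ch^\kappa\log(1/h)$ times the factor in the table.

| observable | factor |
|---|---|
| $\beta E$ | $-\frac32\,\kappa\,q_{d-1}$ |
| $\beta^2\langle R^2\rangle$ | $\frac{(N-1)\,d(d+1)}{4N^2}\,q_{d+1}$ |
| $\langle\lvert P\rvert^2\rangle$ | $\frac{2(N-1)}{N^2}\,(\tilde q_{d-1}-q_{d-1})$ |

## 6 Explicit low-order calculation

For $N=2$ and $d=9$ we have $\kappa=3$, so $c_1$ and $c_2$ complete the series up to the logarithm. We calculate them from (3.2) for general $N$, counting $y$ and $\alpha$ as $O(\sqrt h)$ and setting $hf=F(y)$. We use
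$$\mathrm{Tr}\,\mathbf X^2=2N|X|^2,\qquad \mathrm{Tr}(\mathbf X^2\mathbf Y^2-\mathbf{XYXY})=N|X\times Y|^2,$$
together with $\sum_{\omega\ne0}\omega^{-2}=\frac1{12}$ and $\sum_{\omega\ne0}\omega^{-4}=\frac1{720}$. We write $\mathbf y^2=\sum_i\mathbf y_i^2$.

The Jacobian contributes to $\log\Phi$ the amount
$$(d-1)\,\mathrm{Tr}\Big(\frac{\boldsymbol\alpha^2}{24}+\frac{\boldsymbol\alpha^4}{2880}\Big).$$

The part of $\mathcal U$ quadratic in $b$ has the matrix $M_{ij}=\mathbf y^2\delta_{ij}+\mathbf y_i\mathbf y_j-2\mathbf y_j\mathbf y_i$. Expanding $-\frac12\sum_\omega\mathrm{Tr}\log[1+(\omega-\boldsymbol\alpha)^{-2}M]$ gives
$$(d-1)\,\mathrm{Tr}\Big(-\frac{\mathbf y^2}{24}-\frac{\boldsymbol\alpha^2\mathbf y^2}{480}+\frac{(\mathbf y^2)^2}{2880}\Big)+\frac{Nh^2}{360}\sum_{i<j}|f_{ij}|^2 .$$
The quartic vertex gives $-h^2d(d-1)Nn/288$. The cubic vertex is odd in $b$ and first contributes at order $h^3$.

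For the fermions, put $\mathcal D=i\boldsymbol\alpha+\gamma_i\mathbf y_i$. On a constant background, with the trace including spinor indices,
$$\log W=\tfrac12\mathrm{Tr}\log\cosh\frac{\mathcal D}2=\mathrm{Tr}\Big(\frac{\mathcal D^2}{16}-\frac{\mathcal D^4}{384}\Big)+\cdots .$$
The term of $W$ linear in $b$ vanishes by time translation invariance. At $y=\alpha=0$ the quadratic term depends only on $\int b\,ds=0$. Hence the dependence of $W$ on $b$ does not enter at order $h^2$.

Adding these contributions, we find $\Phi=\exp(-\frac12|F|^2+h\mathcal O_1+h^2\mathcal O_2+\cdots)$ with
$$\mathcal O_1=-N\Big(\frac{d-1}{12}-\frac p8\Big)\Big(\sum_i|A_i|^2-|A_D|^2\Big),\tag{6.1}$$
$$\mathcal O_2=\Big(\frac{d-1}{2880}-\frac p{384}\Big)\mathcal H+\frac N{360}\sum_{i<j}|F_{ij}|^2-\frac{pN}{192}|F|^2-\frac{d(d-1)Nn}{288},\tag{6.2}$$
where $\mathcal H=\mathrm{Tr}[(\mathbf A_i\mathbf A_i)^2-6\mathbf A_i\mathbf A_i\mathbf A_D^2+\mathbf A_D^4]$. Thus $c_1=\langle\mathcal O_1\rangle_{\rm DR}$ if $\kappa>1$, and $c_2=\langle\mathcal O_2+\frac12\mathcal O_1^2\rangle_{\rm DR}$ if $\kappa>2$. With $A=N^{1/4}\tilde A$ and $g^2N=1$, $h\mathcal O_1$ is the operator found in ref. [5].

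This gives a check of the Theorem. For $N=2$ and $d=5$ we have $\kappa=1$, and already $\langle\mathcal O_1\rangle_{\rm DR}$ diverges logarithmically. Integrating (6.1) against $B|x|^{-8}d^6x$ up to $|x|\sim h^{-1/2}$ reproduces (5.11) provided $q_4=-\frac16(\frac13-\frac p8)$. This equals $-\frac1{18}$ for $p=0$ and $\frac19$ for $p=8$. Both values agree with (5.9) and (5.8), which give $Q=(t^3-t)/6$ and $Q=(t^3+2t)/6$.

For $N=2$ and $d=9$ we have $m=8$, and
$$7!\,Q=t^7+28t^5+154t^3+132t\quad(p=16),\qquad 7!\,Q=t^7-14t^5+49t^3-36t\quad(p=0).$$
Hence $(7!)^2q_8=8888$ and $-1444$, respectively. With the integrals of Appendix B, the SU(2) model with 16 supercharges has the expansion
$$\frac Z{Z_0}=1+\frac{128}{5\sqrt\pi}\,h+\frac{2032}{15}\,h^2+\frac{71104}{105\sqrt\pi}\,h^3\log\frac1h+O(h^3),\tag{6.3}$$
and the corresponding bosonic model has
$$\frac Z{Z_0}=1-\frac{64}{5\sqrt\pi}\,h+\frac{532}{15}\,h^2-\frac{11552}{105\sqrt\pi}\,h^3\log\frac1h+O(h^3).\tag{6.4}$$
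By part (iii) of the Theorem, (6.3) cannot be continued without specifying the cutoff.

## 7 Summary and discussions

We have shown that the series of ref. [5] is the beginning of a complete asymptotic expansion. We have found the exact order at which it fails and calculated the term that appears there.

The result explains why the series diverges in the bosonic models although they are stable. The integral (5.2) describes one eigenvalue at a distance $|x|T$ from the others. The logarithm comes from the region $\sqrt h\ll|x|\ll1$, which is present with or without fermions. The instability comes from $r\gg1$, where $\mathcal K$ decays exponentially in the bosonic models and tends to a constant in the supersymmetric ones.

Our estimates hold at fixed $N$ and are not uniform in $N$. Since $\kappa$ grows linearly with $N$, any given coefficient of the series is correct for all sufficiently large $N$. We have not proved that the high temperature expansion commutes with the 't Hooft limit. For $N\ge3$, the Green's functions in (3.5) and the ratio $\mathcal Z_{N-1}/\mathcal Z_N$ remain constants of the DR model that have to be evaluated separately.

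## Appendix A: Derivation of the estimate on $\Phi$

The operator $\partial_s^{-1}$ is compact on the space of continuous periodic functions with zero mean. For $\|\boldsymbol\alpha\|<2\pi$, the operator $1-i\boldsymbol\alpha\partial_s^{-1}$ is injective and therefore invertible. We can thus realize $\mathbb P_\alpha$ as the law of
$$b=(1-i\boldsymbol\alpha\partial_s^{-1})^{-1}b^0,$$
where $b^0$ is a Brownian loop with zero mean. On the support of $\chi$, the supremum norms of $b$ and of its $\alpha$-derivatives are bounded by constants times $\|b^0\|_\infty$, which has finite moments of all orders.

On the support of $\Theta$, $\int|Y|\,ds$ is bounded. The Dyson series then shows that $W$ and its functional derivatives are bounded. So for bounded $h$, every derivative of the integrand in (3.2) is at most $e^{-\mathcal U/2}$ times a polynomial in $|f|$, $|y|$ and $\|b^0\|_\infty$. This remains true with the observables inserted. In particular $\Phi$ is smooth. By the Cauchy-Schwarz inequality, it suffices to show that $\mathbb E_\alpha e^{-\mathcal U}$ decays faster than any power of $|f|+|y|$.

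Projecting onto the constant and the non-constant modes gives
$$\sqrt{\mathcal U}\ge|f|-\mathrm{const}\cdot\|b\|_\infty^2,\qquad \sqrt{\mathcal U}\ge\|\mathcal L_yb\|_2-\mathrm{const}\cdot\|b\|_\infty^2.\tag{A.1}$$
The first inequality gives rapid decay in $f$, uniformly in $y$.

For the decay in $y$ we need only consider the spatial components, since $\alpha$ is bounded. The map $\mathcal L_y$ is non-zero for $y\ne0$, because $\mathfrak g$ has no centre and $d\ge2$. By compactness, its norm is at least $c|y|$ with $c>0$. Hence there is a unit vector $v\in\mathfrak g^d$ such that $\|\mathcal L_yb\|_2\ge c|y|\,\|v\cdot b\|_2$.

The Fourier coefficients of $v\cdot b$ at $\omega=2\pi k$, $k=1,\dots,K$, are independent complex Gaussian variables with variances at least $[2\pi(k+1)]^{-2}$. For every $K$, therefore,
$$\mathbb P_\alpha\big(\|\mathcal L_yb\|_2\le|y|^{1/2}\big)=O(|y|^{-K}).$$
The probability that the last term in (A.1) exceeds $\frac12|y|^{1/2}$ in magnitude is also $O(|y|^{-K})$. Outside these two events $\mathcal U\ge|y|/4$. This gives rapid decay in $y$, uniformly in $f$, and completes the proof.

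## Appendix B: The SU(2) integrals

The value of $\mathcal Z_2$ is known [16]. We rederive it in our normalization, together with the moments that we need.

Write $A_\mu=\vec a_\mu\cdot\vec\sigma/\sqrt2$ and $\mathcal G=\sum_\mu\vec a_\mu\vec a_\mu^{\,T}$, and let $\mathcal G^\sharp=(\det\mathcal G)\,\mathcal G^{-1}$. Then
$$\tfrac12|F|^2=\mathrm{tr}\,\mathcal G^\sharp,\qquad |A|^2=e_2(\mathcal G^\sharp)\,(\det\mathcal G^\sharp)^{-1/2},$$
where $e_2$ is the second elementary symmetric function of the eigenvalues.

Let $\Gamma_3(s)=\pi^{3/2}\Gamma(s)\Gamma(s-\frac12)\Gamma(s-1)$. The measure $dA$ becomes $\pi^{3D/2}\Gamma_3(D/2)^{-1}(\det\mathcal G)^{D/2-2}d\mathcal G$ on positive matrices [17]. The map $\mathcal G\mapsto\mathcal G^\sharp$ squares the determinant and inverts the unimodular part, so
$$(\det\mathcal G)^{D/2-2}d\mathcal G=\tfrac12(\det\mathcal G^\sharp)^{D/4-2}d\mathcal G^\sharp .$$
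Thus $\mathcal G^\sharp$ has a Wishart distribution, and
$$\mathcal Z_2=\frac{\pi^{3D/2}\,\Gamma_3(D/4)}{2\,\Gamma_3(D/2)}.$$
For $D=10$ this gives $\mathcal Z_2=\pi^{31/2}/7!$ and $C=384\cdot7!/\sqrt\pi$.

For the density $(\det\mathcal G^\sharp)^{s-2}e^{-\mathrm{tr}\,\mathcal G^\sharp}/\Gamma_3(s)$, the standard zonal polynomial moments [17] give
$$\langle e_2\rangle=3s(s-\tfrac12),\qquad \langle e_2^2\rangle=s(s+1)(s-\tfrac12)(9s-\tfrac32).$$
The powers of the determinant in $|A|^2$ and $|A|^4$ shift $s=\frac52$ to $2$ and $\frac32$. For $D=10$ we find
$$\langle|A|^2\rangle_{\rm DR}=\frac{12}{\sqrt\pi},\qquad \langle|A|^4\rangle_{\rm DR}=60,\qquad \langle|F|^2\rangle_{\rm DR}=15 .$$
The last two values and the O(10) symmetry fix
$$\big\langle(\vec a_\mu\cdot\vec a_\nu)(\vec a_{\mu'}\cdot\vec a_{\nu'})\big\rangle_{\rm DR}=\tfrac{19}{36}\,\delta_{\mu\nu}\delta_{\mu'\nu'}+\tfrac{13}{36}\,(\delta_{\mu\mu'}\delta_{\nu\nu'}+\delta_{\mu\nu'}\delta_{\nu\mu'}).$$
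For SU(2) we also have $\mathrm{Tr}\,\mathbf A_\mu^2\mathbf A_\nu^2=4[\vec a_\mu^{\,2}\vec a_\nu^{\,2}+(\vec a_\mu\cdot\vec a_\nu)^2]$, with no summation. Setting $\mathcal X=\sum_i|A_i|^2-|A_D|^2$, we obtain
$$\langle\mathcal X\rangle_{\rm DR}=\frac{48}{5\sqrt\pi},\qquad\langle\mathcal X^2\rangle_{\rm DR}=41,\qquad\langle\mathcal H\rangle_{\rm DR}=164,\qquad\Big\langle\sum_{i<j}|F_{ij}|^2\Big\rangle_{\rm DR}=12 .$$
Substituting these values into (6.1) and (6.2) gives (6.3) and (6.4).
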